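\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof that Weak Vop\v{e}nka's Principle does not imply Vop\v{e}nka's Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson proved that Weak Vop\v{e}nka's Principle is strictly weaker than Vop\v{e}nka's Principle and is equivalent to Semi-Weak Vop\v{e}nka's Principle. We give simpler proofs of both results. For the first, a single application of Vop\v{e}nka's Principle produces a rank-initial model of the weaker principles, so Vop\v{e}nka's Principle fails in the least such model. No supercompact cardinals, Woodin cardinals, ultrafilters or extenders are involved. For the second, we obtain a copy of the opposite category of ordinals by truncating one class-sized structure.
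\end{abstract}

\maketitle

\section{Introduction}

By a \emph{graph} we mean a set of vertices with a binary relation, called adjacency. A \emph{homomorphism} of graphs, or of other relational structures, is a map that preserves the relations, though not necessarily their complements. Adjacency in a product of graphs is defined coordinatewise. We work in GB + AC, that is, G\"odel--Bernays set theory with choice for sets. For an inaccessible cardinal $\kappa$, we regard $V_{\kappa+1}$ as a model of this theory whose sets are the members of $V_\kappa$ and whose classes are the subsets of $V_\kappa$.

\emph{Vop\v{e}nka's Principle} (VP) asserts that every proper class of graphs contains two members, possibly equal, with a non-identity homomorphism from one to the other. \emph{Semi-Weak Vop\v{e}nka's Principle} (SWVP) asserts that if a sequence of graphs $\langle G_\alpha : \alpha \in \Ord\rangle$ has a homomorphism $G_\beta \to G_\alpha$ for all $\alpha \le \beta$, then it has a homomorphism $G_\alpha \to G_\beta$ for some $\alpha < \beta$. \emph{Weak Vop\v{e}nka's Principle} (WVP) is the special case in which the homomorphisms $G_\beta \to G_\alpha$ for $\alpha\le\beta$ are assumed to be unique.

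WVP is due to Ad\'amek, Rosick\'y, and Trnkov\'a \cite{ART}, and SWVP to Ad\'amek and Rosick\'y \cite{ARinj}. These authors derived both principles from VP, and the question whether WVP implies VP was posed in \cite{ART}. Wilson \cite{W1} settled the relations among the three:
\[ \text{VP} \implies \text{SWVP} \iff \text{WVP}, \qquad \text{WVP} \not\Rightarrow \text{VP}. \]

His proof of the non-implication uses a normal fine ultrafilter to analyze products of graphs, and so obtains SWVP below a supercompact cardinal. It then invokes the theorem of Solovay, Reinhardt, and Kanamori \cite[Theorem 6.9]{SRK} that VP yields a supercompact cardinal. Later he showed that WVP and SWVP are both equivalent to ``Ord is Woodin'' \cite{W2}, and Bagaria and Wilson \cite{BW} refined this level by level for definable classes. The derivation of SWVP from ``Ord is Woodin'' is short. To conclude from it that SWVP does not imply VP, however, one still needs the results that place Woodin cardinals strictly below VP in the large cardinal hierarchy.

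We will bypass these intermediate notions and show directly that VP provides a set model of SWVP. The non-implication then follows by taking the least model.

\begin{thm}[GB + AC]\label{thm:main}
If VP holds, then there is an inaccessible cardinal $\delta$ such that $V_{\delta+1}$ satisfies SWVP. Whenever such cardinals exist, VP fails in $V_{\delta+1}$ for the least of them.
\end{thm}

Thus any model of GB + AC + VP contains a model of GB + AC + SWVP + $\neg$VP. It follows that neither WVP nor SWVP implies VP over GB + AC, unless it is itself inconsistent with that theory. Indeed, a model of either principle is already a counterexample if it fails VP, and contains a counterexample otherwise.

The same argument gives the particular models found in \cite{W1}. Recall that an uncountable cardinal $\kappa$ is \emph{$X$-compact} if the set of subsets of $X$ of size less than $\kappa$ carries a fine $\kappa$-complete ultrafilter, and \emph{$X$-supercompact} if it carries one that is also normal. It is \emph{strongly compact}, respectively \emph{supercompact}, if this holds for every set $X$.

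\begin{thm}[ZFC]\label{thm:spct}
Let $\kappa$ be supercompact. Then $V_{\kappa+1}$ satisfies SWVP. If no cardinal below $\kappa$ is supercompact, then $V_{\kappa+1}$ satisfies that there are no supercompact cardinals. If no cardinal below $\kappa$ is strongly compact, then $V_{\kappa+1}$ satisfies that there are no strongly compact cardinals.
\end{thm}

By a theorem of Magidor \cite{Mag}, the last case is consistent relative to a supercompact cardinal.

Our proofs pass through the following sequential form of the Product Reflection Principle of Bagaria and Wilson \cite{BW}.
\begin{itemize}
\item[(P)] For every sequence of graphs $\langle K_\alpha : \alpha \in \Ord\rangle$ there are an ordinal $\beta$ and a homomorphism $\prod_{\alpha<\beta} K_\alpha \to K_\beta$.
\end{itemize}

\begin{thm}[GB + AC]\label{thm:equiv}
WVP, SWVP, and \textup{(P)} are equivalent.
\end{thm}

The conclusions above are all known from \cite{W1,W2,BW}; what we offer is simpler proofs. Several ingredients are also borrowed. Lemma \ref{lem:P} is extracted from \cite{W1}. Lemma \ref{lem:VP} is the easiest case of the classical method of obtaining elementary embeddings from VP, as in \cite{SRK}. The map in Lemma \ref{lem:key}, an elementary embedding followed by a projection, is the device that Bagaria and Wilson \cite[Section 3]{BW} use with strong cardinals. The difference is that we apply this map on the target side of the embedding and pull the conclusion back by elementarity. For that, an embedding defined only on $V_{\kappa+1}$ is enough, and VP supplies one immediately. In the proof of Theorem \ref{thm:equiv}, the three relations and the induction on rank are adapted from \cite{W1}. The simplification there is to define all the structures as images of a single one. The backward homomorphisms then exist automatically, and one claim takes the place of three.

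Apart from textbook facts about elementary embeddings, we use one outside result, the coding theorem of Hedrl\'{\i}n and Pultr \cite{HP} (see also \cite[Theorem 2.65]{ARbook}), which is used in \cite{W1,W2} as well. It states that \emph{for every countable relational language there is a definable functor $F$, from the structures for that language to graphs, that is injective on objects and bijective on each set of homomorphisms.}

Section \ref{sec:models} contains the proofs of Theorems \ref{thm:main} and \ref{thm:spct}, and Section \ref{sec:equiv} the proof of Theorem \ref{thm:equiv}.

\section{Models of Semi-Weak Vop\v{e}nka's Principle without Vop\v{e}nka's Principle}\label{sec:models}

We begin by reducing SWVP to (P).

\begin{lem}[GB + AC]\label{lem:P}
\textup{(P)} implies SWVP.
\end{lem}

\begin{proof}
Let $\langle G_\alpha : \alpha \in \Ord\rangle$ satisfy the hypothesis of SWVP, and let $\beta$ be given by (P) for the graphs $K_\alpha = G_{\alpha+1}$. Choosing a homomorphism $G_\beta \to G_{\alpha+1}$ for each $\alpha<\beta$, we obtain homomorphisms $G_\beta \to \prod_{\alpha<\beta} G_{\alpha+1} \to G_{\beta+1}$.
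\end{proof}

Let $\alpha$ and $\alpha'$ be limit ordinals and let $j : V_{\alpha+1} \to V_{\alpha'+1}$ be an elementary embedding of $\in$-structures. Then $j(\alpha) = \alpha'$ and $j$ commutes with the rank function. By induction on rank, $j$ fixes a set $x$ provided that it fixes every ordinal $\xi \le \rank(x)$. So if $j$ is not an identity map, it moves a least ordinal $\kappa \le \alpha$, its \emph{critical point}, and it fixes every member of $V_\kappa$. Since $j$ fixes $0$ and $\omega$ and commutes with successors, $\kappa$ is a limit ordinal above $\omega$. As usual, we call $\kappa$ \emph{$1$-extendible} if it is the critical point of an elementary embedding $V_{\kappa+1} \to V_{\lambda+1}$ for some $\lambda$.

\begin{lem}[ZFC]\label{lem:key}
If $\kappa$ is $1$-extendible, then $\kappa$ is inaccessible and $V_{\kappa+1}$ satisfies \textup{(P)}, and hence SWVP.
\end{lem}

\begin{proof}
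Let $j : V_{\kappa+1} \to V_{\lambda+1}$ have critical point $\kappa$, so that $\lambda = j(\kappa)$ is a limit ordinal above $\kappa$. If $x \in V_\kappa$ and $u : x \to \kappa$, then $j(u) = u$ is bounded in $\lambda$, so $u$ is bounded in $\kappa$ by elementarity. Hence $\kappa$ is inaccessible.

Let $K = \langle K_\alpha : \alpha<\kappa\rangle$ be a sequence of graphs belonging to $V_\kappa$. Then $K' = j(K)$ is a $\lambda$-sequence of graphs belonging to $V_\lambda$, and $K'_\alpha = K_\alpha$ for all $\alpha<\kappa$. The vertices of $\prod_{\alpha<\kappa} K_\alpha$ are subsets of $V_\kappa$, so $j$ is defined on them. By elementarity, $j$ maps this product homomorphically into $\prod_{\alpha<\lambda} K'_\alpha$. Therefore
\[ f \mapsto j(f)(\kappa) \quad\text{is a homomorphism}\quad \prod_{\alpha<\kappa} K'_\alpha \to K'_\kappa. \]
This homomorphism and both graphs belong to $V_\lambda$, because $\lambda$ is a limit ordinal above $\kappa$. So $V_{\lambda+1}$ satisfies the conclusion of (P) for $j(K)$, with $\beta = \kappa$. By elementarity, $V_{\kappa+1}$ satisfies the conclusion of (P) for $K$.
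\end{proof}

\begin{lem}[GB + AC]\label{lem:VP}
VP implies that there is a $1$-extendible cardinal.
\end{lem}

\begin{proof}
For each limit ordinal $\alpha$, let $\mathcal{A}_\alpha$ be the structure on $V_{\alpha+1}$ that has, for each formula of set theory, the relation defined by that formula in $\langle V_{\alpha+1},\in\rangle$. Homomorphisms between these structures preserve all formulas and their negations, so they are elementary embeddings. Applying VP to the graphs $F(\mathcal{A}_\alpha)$ therefore gives an elementary embedding $j : V_{\alpha+1} \to V_{\alpha'+1}$ that is not an identity map. Let $\kappa \le \alpha$ be its critical point. If $\kappa = \alpha$, we are done. Otherwise $V_{\kappa+1} \in V_\alpha$, and $j$ restricts to an elementary embedding of $V_{\kappa+1}$ into $j(V_{\kappa+1}) = V_{j(\kappa)+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemmas \ref{lem:VP} and \ref{lem:key}. Now let $\delta$ be the least inaccessible cardinal such that $V_{\delta+1}$ satisfies SWVP. If $V_{\delta+1}$ satisfied VP, then Lemma \ref{lem:VP} applied in $V_{\delta+1}$ would give an elementary embedding $V_{\kappa+1} \to V_{\lambda+1}$ with critical point $\kappa$, where $\kappa<\lambda<\delta$. By Lemma \ref{lem:key}, this $\kappa$ would contradict the minimality of $\delta$.
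\end{proof}

This completes the proof that WVP does not imply VP. For Theorem \ref{thm:spct} we use the standard characterization of supercompactness by embeddings \cite[Section 22]{Kan}: if $\kappa$ is supercompact and $\gamma>\kappa$, then there is an elementary embedding $j : V \to M$ with critical point $\kappa$ such that $j(\kappa)>\gamma$ and $M$ is a transitive class closed under sequences of length $|V_\gamma|$. In particular $V_\gamma^M = V_\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:spct}]
Take such an embedding with $\gamma = \kappa+1$. Then $j \restriction V_{\kappa+1}$ belongs to $M$ and witnesses there that $\kappa$ is $1$-extendible. By Lemma \ref{lem:key} in $M$, the structure $V_{\kappa+1}^M = V_{\kappa+1}$ satisfies SWVP.

The remaining assertions follow by the usual reflection argument. Suppose that $\nu<\kappa$ is supercompact in $V_\kappa$, and let $X$ be any set. Take $j : V \to M$ as above for a limit ordinal $\gamma>\kappa$ with $X \in V_\gamma$. By elementarity $\nu = j(\nu)$ is supercompact in $V^M_{j(\kappa)}$, so it is $X$-supercompact there. This property of $\nu$ and $X$ depends only on $V_\gamma = V_\gamma^M$, so it holds in $V$. Thus $\nu$ is supercompact. The same argument applies to strong compactness.
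\end{proof}

\section{Weak Vop\v{e}nka's Principle implies the product principle}\label{sec:equiv}

By Lemma \ref{lem:P}, and because WVP is a special case of SWVP, Theorem \ref{thm:equiv} will follow once we turn a counterexample to (P) into a counterexample to WVP. So let $\langle K_\alpha : \alpha\in\Ord\rangle$ be a sequence of graphs, put $H_\beta = \prod_{\alpha<\beta} K_\alpha$, and assume that there is no homomorphism $H_\beta \to K_\beta$ for any $\beta$. Each $K_\beta$ is nonempty, since otherwise $H_{\beta+1}$ would be empty and would map to $K_{\beta+1}$.

Consider the class-sized structure $\mathcal{V} = \langle V, R, S, T\rangle$, where
\begin{align*}
 R &= \{\langle \rank(x), x, y\rangle : x \in y\},\\
 S &= \{\langle \rank(x), x, y\rangle : x \notin y\},\\
 T &= \{\langle \beta, f, g\rangle : f \text{ is adjacent to } g \text{ in } H_\beta\}.
\end{align*}
Let $\Lambda$ be the closed unbounded class of limit ordinals $\lambda$ such that $K_\alpha \in V_\lambda$ for every $\alpha<\lambda$. For $\lambda\in\Lambda$ define $\pi_\lambda : V \to V_{\lambda+1}$ by $\pi_\lambda(x) = x \cap V_\lambda$. This map is the identity on $V_{\lambda+1}$ and sends each ordinal $\gamma$ to $\min(\gamma,\lambda)$. Applying it to triples coordinatewise, we form the image of $\mathcal{V}$:
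\[ \mathcal{M}_\lambda = \langle V_{\lambda+1}, \pi_\lambda[R], \pi_\lambda[S], \pi_\lambda[T]\rangle. \]
By construction, $\pi_\lambda$ is a homomorphism $\mathcal{V} \to \mathcal{M}_\lambda$.

\begin{claim}\label{claim:unique}
For $\lambda \in \Lambda$, the only homomorphism $\mathcal{V} \to \mathcal{M}_\lambda$ is $\pi_\lambda$.
\end{claim}

\begin{proof}
Let $h$ be such a homomorphism. Let $x \in V_\lambda$, let $y$ be any set, and put $\beta = \rank(x)$. The triple $\langle\beta,x,y\rangle$ lies in $R$ or in $S$, so $\langle h(\beta),h(x),h(y)\rangle$ is the $\pi_\lambda$-image of a triple $\langle \beta',x',y'\rangle$ in the same relation. In particular, $h(\beta) = \min(\beta',\lambda)$ is an ordinal.

Suppose that $h(\beta)>\beta$. If $f$ is adjacent to $g$ in $H_\beta$, then $\langle h(\beta),h(f),h(g)\rangle$ is the $\pi_\lambda$-image of some $\langle\gamma,f',g'\rangle \in T$, and $\gamma \ge h(\beta) > \beta$. Because $\beta < \lambda$ and $K_\beta \in V_\lambda$, intersecting the functions $f'$ and $g'$ with $V_\lambda$ retains their values at $\beta$. So $h(f)(\beta) = f'(\beta)$ is adjacent to $h(g)(\beta) = g'(\beta)$ in $K_\beta$. Thus $f \mapsto h(f)(\beta)$, with isolated vertices sent instead to a fixed vertex of $K_\beta$, is a homomorphism $H_\beta \to K_\beta$. This contradicts our assumption.

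Hence $h(\beta) \le \beta < \lambda$, so $\rank(x') = \beta' = h(\beta) \le \beta$ and $h(x) = x' \in V_\lambda$. Since $h(y) = y' \cap V_\lambda$, and $x' \in y'$ if and only if $x \in y$, we have shown that
\[ \rank(h(x)) \le \rank(x) \quad\text{and}\quad \big(h(x) \in h(y) \iff x \in y\big) \]
for all $x \in V_\lambda$ and all $y$. It follows by induction on rank that $h$ fixes every $x \in V_\lambda$. Indeed, all members of $x$ and of $h(x)$ have rank below $\rank(x)$, and each $z$ of such rank satisfies $z = h(z)$, so $z \in h(x)$ if and only if $z \in x$. As $h(y) \subseteq V_\lambda$, the displayed equivalence now says that $h(y) = y \cap V_\lambda$ for all $y$.
\end{proof}

Let $\lambda,\mu\in\Lambda$. If $\lambda\le\mu$, then $\pi_\lambda\circ\pi_\mu = \pi_\lambda$, so $\pi_\lambda \restriction V_{\mu+1}$ is a homomorphism $\mathcal{M}_\mu \to \mathcal{M}_\lambda$. Conversely, let $k : \mathcal{M}_\mu \to \mathcal{M}_\lambda$ be any homomorphism. Claim \ref{claim:unique} gives $k \circ \pi_\mu = \pi_\lambda$, and so $k = \pi_\lambda \restriction V_{\mu+1}$. It also forces $\lambda \le \mu$, for if $\mu<\lambda$ then $\pi_\mu$ identifies $\mu$ with $\lambda$ while $\pi_\lambda$ does not.

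So there is exactly one homomorphism $\mathcal{M}_\mu \to \mathcal{M}_\lambda$ when $\lambda\le\mu$, and none otherwise. The graphs $F(\mathcal{M}_\lambda)$, listed in increasing order of $\lambda \in \Lambda$, therefore form a counterexample to WVP. This proves Theorem \ref{thm:equiv}.

\end{document}
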